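\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{The maximal mutual information of a stochastic binary channel:
a sharp bound and a first order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mutual information (MI) of a perceptron with $N$ Gaussian
inputs and $P$ binary stochastic outputs, with no statistical assumption on
the couplings. We prove that, for every coupling matrix and at every size,
each output in excess of $N$ costs at least
$c=-\frac12[\kappa+\ln(1-\kappa)]$ nats of redundancy. Here $\kappa$ is the
squared correlation between an output and its local field, equal to $2/\pi$
in the absence of noise. The constant is the best possible. It follows that
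the MI of the optimal channel has a first order phase transition at
$\alpha=P/N=1$, where its slope drops by exactly $c$. For the deterministic
channel we also show that the information capacity is not reached at any
$\alpha>1$. The replica symmetric MI of random couplings lies strictly below
the optimum at every $\alpha$, by less than half a nat per input.
\end{abstract}

P.A.C.S. 05.20; 87.30

Short title: Maximal Information of a Binary Channel

\section{Introduction}

This work asks how much information $P$ binary neurons can carry about an
$N$-dimensional Gaussian signal when their couplings are chosen in the best
possible way. The same channel with random couplings was studied with
replicas by Nadal and Parga \cite{NP}, and with input noise in \cite{KNP}.
Turiel, Korutcheva and Parga \cite{TKP} treated stochastic outputs. They
proposed an analytical solution for small $\alpha=P/N$, which differs from
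the replica symmetric (RS) one at third order, and they inferred a phase
transition at an undetermined $\alpha$ of order one. Simulations of small
networks appeared to favour that solution \cite{Dom}.

The random channel is now well understood. Barbier et al.\ \cite{BKMMZ}
proved the RS formula at all $\alpha$ for independent inputs and couplings.
In that setting the analytical solution of \cite{TKP} is therefore not exact,
and the discrepancy gives no evidence of a transition. Rigorous results for
more structured ensembles, in inference and in storage problems, can be found
in \cite{MLKZ,OAI}. All these works describe a typical member of an ensemble.

Much less is known about the best matrix, which is the object required by the
infomax principle \cite{Linsker} and by redundancy reduction \cite{Barlow},
and is one of the motivations of \cite{TKP}. For $P\le N$ it is enough to
decorrelate the local fields. For $P>N$ the classical upper bound is the
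information capacity of \cite{NP}, the logarithm of the number of cells cut
out by $P$ hyperplanes \cite{Cover}. It is reached when the source can be
chosen freely (see also \cite{MH}). It leaves open the possibility that a
Gaussian source is coded with no extensive redundancy up to $\alpha=2$.
General bounds on the entropy of binary variables do not decide this. The
log-determinant bound of \cite{WJ} loses a constant per unit even for
independent units, and the bound of \cite{Bach}, with uniform weights, detects
a redundancy of at most $\ln(P+1)$.

Here we prove a bound valid for all matrices and show that its constant is
sharp. In the deterministic case it reads
\begin{equation}
I\;\le\;P\ln2-(P-N)\Big[\frac12\ln\frac{\pi}{\pi-2}-\frac1\pi\Big].
\label{intro}
\end{equation}
The bracket equals $0.1878\ldots$ nats, or $0.271$ bits. This gives the
optimal MI exactly to first order beyond $\alpha=1$, and it establishes a
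phase transition whose position, order and amplitude are all explicit. We
know of no earlier proof that the optimal code has an extensive redundancy
for every $\alpha>1$.

Section~\ref{model} defines the model, and Section~\ref{equiv} reduces the
problem to the minimization of a redundancy. Section~\ref{main} contains the
bound and the couplings that saturate it. Section~\ref{comp} compares the
optimal and the random channels at all loads. The transition is discussed in
Section~\ref{phase}, open questions in Section~\ref{further}, and the
conclusions are in Section~\ref{concl}. The technical parts of the proofs are
given in the Appendices.

\section{The model}
\label{model}

The input $\xi\in\mathbb{R}^N$ is a centred Gaussian vector with positive
definite covariance $C$. The couplings form an arbitrary real $P\times N$
matrix $J$. The local fields $h=J\xi$ have covariance
\[
\Sigma=JCJ^t .
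\]
As in the large $N$ limit of \cite{TKP}, all the fields have the same
variance, and we choose units such that $\Sigma_{ii}=1$. For the deterministic
channel this is no restriction, because the lengths of the rows of $J$ play
no role. As $J$ varies, $\Sigma$ runs over all correlation matrices of rank
at most $N$.

Given $h$, the outputs $v_i=\pm1$ are independent, with probabilities
$f(v_ih_i)$. We consider the transfer functions $f$ that are realized by
\begin{equation}
v_i=\mathrm{sign}\Big(s_ih_i+\sqrt{1-s_i^2}\;z_i\Big).
\label{class}
\end{equation}
The $z_i$ are standard Gaussian variables, and the $s_i\in[0,1]$ have an
arbitrary common law with $\E s>0$. They are all independent of each other
and of $\xi$. The deterministic channel is $s=1$, and a constant $s<1$ gives
Gaussian noise. The logistic law is a scale mixture of centred Gaussians
\cite{AM}, so the class also contains the hyperbolic tangent
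$f(x)=\frac12(1+\tanh\beta x)$ for every $\beta>0$. Thus both examples
analysed in \cite{TKP} are covered.

The noise enters our bound through the constant $k$ of \cite{TKP}:
\begin{equation}
k=\int dy\;y\,e^{-y^2/2}f(y)=\E s,\qquad
\kappa=(\E\,h_iv_i)^2=\frac{2k^2}{\pi}\le\kappa_0=\frac2\pi .
\end{equation}
We define
\begin{equation}
c(a)=-\tfrac12\,[\,a+\ln(1-a)\,],\qquad a<1,
\end{equation}
and note that $c(\kappa_0)=0.18784\ldots$ and $c'(\kappa_0)=0.87596\ldots$

Information is measured in nats. We write $S$ for the binary entropy
function, $\phi$ and $\Phi$ for the standard Gaussian density and
distribution function, and $z$ for a standard Gaussian variable. We put
$a_\pm=\max(\pm a,0)$. For symmetric matrices, $\langle X,Y\rangle=\Tr XY$ and
$\|X\|^2=\langle X,X\rangle$. The symbol $\circ$ is the entrywise product, and
$\preceq$ is the order of quadratic forms.

\section{The equivocation term and the redundancy}
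\label{equiv}

The equivocation is $H(v|\xi)=P\,\E S(f(z))$, whatever the couplings. Since
each output is unbiased, the MI is
\begin{equation}
I=P\,I_0-\R(\Sigma),\qquad I_0=\ln2-\E S(f(z)),\qquad
\R(\Sigma)=P\ln2-H(v).
\end{equation}
Here $I_0$ is the information carried by one unit, and $\R\ge0$ is the
redundancy of the code. The chain rule gives, for any ordering of the units,
\begin{equation}
\R=\sum_{i=1}^PI(v_i;v_1,\dots,v_{i-1}).
\label{chain}
\end{equation}

Let $r(P,N)$ be the infimum of $\R$ over the couplings. Deleting a row of
$J$, or repeating one, shows that $r(P,N)\le r(P+1,N)\le r(P,N)+\ln2$. Two
networks can be placed side by side, so
\begin{equation}
r(P+P',N+N')\le r(P,N)+r(P',N').
\label{subadd}
\end{equation}
Hence $r(\lceil\alpha N\rceil,N)$ is subadditive in $N$. By Fekete's lemma,
$r(P,N)/N$ converges as $N\to\infty$, $P/N\to\alpha$, to
\begin{equation}
r(\alpha)=\inf_N\frac{r(\lceil\alpha N\rceil,N)}{N}.
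\label{fekete}
\end{equation}
This function is Lipschitz and, by eq.~(\ref{subadd}), convex. The maximal
MI per input unit,
\[
i_{\max}(\alpha)=\alpha I_0-r(\alpha),
\]
is therefore well defined, concave, and independent of $C$.

\section{Calculation of the minimal redundancy}
\label{main}

\subsection{The lower bound}
\label{lower}

\begin{theorem}
\label{th1}
For every transfer function of the form (\ref{class}) and every correlation
matrix $\Sigma$,
\begin{equation}
\R(\Sigma)\;\ge\;c(\kappa)\,\dim\ker\Sigma .
\label{bound}
\end{equation}
In particular $I\le P\,I_0-c(\kappa)(P-N)$ for all $N$, $P$, $C$ and $J$.
\end{theorem}

We first describe the idea. The part of $v$ that is linear in $h$ is
$\sqrt\kappa\,h$. If the remainders were uncorrelated, each null vector of
$\Sigma$ would be a direction in which $v$ has variance $1-\kappa$. If $v$
were Gaussian, each such direction would cost a redundancy $c(\kappa)$.
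Neither assumption is true, and the proof has to show that the corrections
can never be turned to the advantage of the network.

Suppose that eq.~(\ref{bound}) fails, and take a counterexample with the
smallest $P$. Put $m=\dim\ker\Sigma\ge1$. Deleting unit $i$ lowers $m$ by at
most one, and lowers $\R$ by $I(v_i;\{v_j\}_{j\ne i})$. By minimality,
\begin{equation}
I(v_i;\{v_j\}_{j\ne i})<c(\kappa)\qquad\mbox{for all }i.
\label{minimal}
\end{equation}

Consider the increasing convex function
\[
\Psi(x)=\ln2-S\Big(\frac{1+\sqrt x}2\Big)=\sum_{n\ge1}\frac{x^n}{2n(2n-1)} .
\]
Let $v_E$ be a set of outputs not containing $v_i$, and let $x$ be the squared
$L^2$ norm of the projection of $v_i$ on their linear span. The conditional
mean has at least this norm, so Jensen's inequality gives
\begin{equation}
I(v_i;v_E)=\E\,\Psi\big(\E[v_i|v_E]^2\big)\ge\Psi(x).
\label{linear}
\end{equation}

Let $u_i$ be the projection of $v_i$ on the span of all the other outputs,
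and let $x_i^*=\E u_i^2$. The function $c(\kappa)/\kappa^2-0.06\kappa^2$ has
positive Taylor coefficients and is below $0.44$ at $\kappa_0$. Thus
$c(\kappa)\le0.44\kappa^2+0.06\kappa^4\le\Psi(0.88\kappa^2)$, and
eqs.~(\ref{minimal}) and (\ref{linear}) give
\begin{equation}
x_i^*\le0.88\,\kappa^2<\tfrac5{14}\qquad\mbox{for all }i.
\label{weak}
\end{equation}
In particular the output covariance $K=\E\,vv^t$ is invertible, and
$x_i^*=1-1/(K^{-1})_{ii}$.

Let $A=\Id-K$, and let $\mu_i$ be its spectral measure at site $i$, defined by
$\int g\,d\mu_i=g(A)_{ii}$. It is a probability measure on $(-\infty,1)$ with
\begin{equation}
\int a\,d\mu_i(a)=A_{ii}=0 .
\label{mean}
\end{equation}
We shall bound both sides of eq.~(\ref{bound}) by integrals against the
$\mu_i$. With $d(a)=\max(1-a,\frac18)$, define
\[
\hat c(a)=-\tfrac12[a+\ln d(a)],\qquad \eta(a)=\frac1{d(a)}-1-a .
\]
For $a\le7/8$ these are $c(a)$ and $a^2/(1-a)$. Define also
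\[
\tilde c(a)=\begin{cases}
c(a),&0\le a\le\kappa_0,\\
c(\kappa_0)+c'(\kappa_0)(a-\kappa_0)+\frac14(a-\kappa_0)^2,&a\ge\kappa_0,
\end{cases}
\]
and finally
\begin{align*}
V_\lambda(a)&=\tfrac12c(a)+(\tfrac12-\lambda)\,\hat c(a),\\
U_\lambda(a)&=\tilde c(a_+)+\tfrac1{16}\big(\min(a_-,2)-\lambda\big)^2
+0.192\,(a_--2)_+ .
\end{align*}
The following three statements are proved in Appendices
\ref{appA}--\ref{appD}. The first accounts for the outputs being binary, and
the second for the nonlinear part of their correlations.

\begin{lemma}
\label{l1}
Under eq.~(\ref{weak}) there are numbers $\lambda_i\in[0,\frac17]$ such that
\begin{equation}
\R\ge\sum_i\int V_{\lambda_i}\,d\mu_i,\qquad
\lambda_i\int\eta\,d\mu_i=\frac{\lambda_i^2}{0.4-\lambda_i}.
\label{eql1}
\end{equation}
\end{lemma}

\begin{lemma}
\label{l2}
Under eq.~(\ref{weak}), for any real numbers $\lambda_i$,
\[
c(\kappa)\,m\le\sum_i\int U_{\lambda_i}\,d\mu_i .
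\]
\end{lemma}

\begin{lemma}
\label{l3}
For all $a<1$ and $0\le\lambda\le\frac17$,
\[
V_\lambda(a)-U_\lambda(a)\ge-0.515\,\lambda a+
\frac18\Big[\lambda\eta(a)-\frac{\lambda^2}{0.4-\lambda}\Big].
\]
\end{lemma}

Take $\lambda=\lambda_i$ in Lemma~\ref{l3} and integrate against $\mu_i$. The
right hand side vanishes, by eqs.~(\ref{mean}) and (\ref{eql1}). Summing over
$i$ and using Lemmas \ref{l1} and \ref{l2} gives $\R\ge c(\kappa)m$. This
contradicts the choice of $\Sigma$ and proves Theorem~\ref{th1}.

\subsection{The simplex code}

Let $n=N+1$, and let the rows of $JC^{1/2}$ point to the vertices of a regular
simplex. The correlation matrix $\Sigma_n$ has all its off-diagonal entries
equal to $-1/(n-1)$, and one null vector. Without noise,
$\R(\Sigma_2)=\ln2$ and $\R(\Sigma_3)=\ln\frac43$. In Appendix~\ref{appE} we
prove that
\begin{equation}
\lim_{n\to\infty}\R(\Sigma_n)=c(\kappa).
\label{simplex}
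\end{equation}
For $P=N+m$, divide the whitened inputs into $m$ groups of size at least
$\lfloor N/m\rfloor$, and code each group with a simplex. The redundancies
add. Together with Theorem~\ref{th1} this gives:

\begin{theorem}
\label{th2}
If $N\to\infty$ with $1\le P-N=o(N)$, then
\begin{equation}
\sup_JI=P\,I_0-\big(c(\kappa)+o(1)\big)(P-N).
\end{equation}
The constant in Theorem~\ref{th1} cannot be improved for any $f$ in the class.
\end{theorem}

\section{Comparison between the optimal and the random channels}
\label{comp}

In this section the channel is deterministic, and we take $C=\Id$ without
loss of generality. Put
\[
e(q)=\E\,S\Big(\Phi\big(z\sqrt{q/(1-q)}\big)\Big),\qquad e(1)=0 .
\]
We use the following case of Theorem 1 of \cite{BKMMZ}. Let the inputs be
independent copies of a variable $X$ with $\E X^2=1$; we only need $X=z$ and
$X=|z|$. For independent standard Gaussian couplings, the mean MI per input
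tends to
\begin{equation}
\inf_{0\le q\le1}\;\sup_{t\ge0}\Big[I_X(t)+\alpha\,e(q)-\frac t2(1-q)\Big].
\label{BK}
\end{equation}
Here $I_X(t)$ is the MI between $X$ and $\sqrt t\,X$ observed in standard
Gaussian noise. For Gaussian inputs $I_X(t)=\frac12\ln(1+t)$, and
eq.~(\ref{BK}) becomes the RS solution of \cite{NP,TKP} for the isotropic
ensemble,
\[
i_{RS}(\alpha)=\min_{0\le q<1}\,[\,\alpha\,e(q)+c(q)\,].
\]
The information capacity \cite{NP,Cover} is the concave function
$i_C(\alpha)$ equal to $\alpha\ln2$ for $\alpha\le2$ and to
$\alpha S(1/\alpha)$ for $\alpha\ge2$.

\begin{theorem}
\label{th3}
For the deterministic channel,
\begin{align}
i_{RS}(\alpha)<i_{\max}(\alpha)&<i_{RS}(\alpha)+\tfrac12
&&\mbox{for all }\alpha>0,\label{sandwich}\\
i_{\max}(\alpha)&<i_C(\alpha)&&\mbox{for all }\alpha>1.\label{cover}
\end{align}
Moreover $i_C(\alpha)-i_{\max}(\alpha)>0.05$ for all $\alpha\ge4$.
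\end{theorem}

The proof is in Appendix~\ref{appF}. Learning thus always improves on these
random couplings. The gain remains bounded, although the MI grows like
$\ln\alpha$.

\section{Discussion of the phase transition}
\label{phase}

For $\alpha\le1$ the choice $\Sigma=\Id$ gives $r(\alpha)=0$. For $\alpha>1$,
Theorem~\ref{th1} gives $r(\alpha)\ge c(\kappa)(\alpha-1)$. By
eqs.~(\ref{fekete}) and (\ref{simplex}),
$N\,r(1+1/N)\le\R(\Sigma_{N+1})\to c(\kappa)$. Since $r$ is convex, its right
derivative at $\alpha=1$ is exactly $c(\kappa)$. We have proved that
\begin{equation}
i_{\max}(\alpha)=\begin{cases}
\alpha I_0,&\alpha\le1,\\
\alpha I_0-c(\kappa)(\alpha-1)+o(\alpha-1),&\alpha\downarrow1 .
\end{cases}
\label{kink}
\end{equation}

\begin{enumerate}
\item The transition is of first order, in the sense that the first
derivative of the MI is discontinuous. Without noise the slope falls from
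$\ln2\approx0.693$ to approximately $0.505$.

\item Noise neither removes the transition nor moves it. It only changes the
size of the jump, which behaves as $k^4/\pi^2$ for small $k$.

\item The information capacity has a third order singularity at $\alpha=2$
\cite{NP}, and a similar behaviour was conjectured in \cite{TKP} for the
random channel. The optimal channel with a Gaussian source behaves
differently. For $1<\alpha<2$, hyperplanes in general position realize almost
all the $2^P$ codewords. But no arrangement makes their probabilities equal,
even on the exponential scale.

\item The slope in eq.~(\ref{kink}) depends on networks of all sizes. A single
finite counterexample to eq.~(\ref{bound}), repeated and padded with
independent units, would change it. This is why a calculation within a random
ensemble does not suffice.
\end{enumerate}

\section{Further steps: beyond the first order}
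\label{further}

We have not determined $i_{\max}$ at a fixed $\alpha>1$, where we have only
the bounds of Theorems \ref{th1} and \ref{th3}. Random tight frames are the
natural generalization of the simplex, and are candidates for the optimum just
above $\alpha=1$. We have no proof of this.

We also do not know whether Theorem~\ref{th1} holds for every $f$ with
$f(x)+f(-x)=1$. Its proof uses the representation (\ref{class}) only through
the two estimates of Appendix~\ref{appA}.

\section{Conclusions}
\label{concl}

We have studied the binary channel of \cite{NP,TKP} with arbitrary couplings.
The main result is the inequality $I\le PI_0-c(\kappa)(P-N)$. It holds at
every finite size, for the deterministic, error function and hyperbolic
tangent units at any noise level, and large simplices show that its constant
is sharp. The optimal MI consequently has a first order transition at
$\alpha_c=1$, with a jump $c(2k^2/\pi)$ in its slope. Above this load, the
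optimum of the deterministic channel lies strictly between the RS solution
and the information capacity.

\appendix
\section*{Appendices}

\section{The covariance of the outputs}
\label{appA}

Let $\Pi$ be the orthogonal projector on $\ker\Sigma$. Assuming
eq.~(\ref{weak}), we construct a symmetric matrix $Y$ with zero diagonal such
that
\begin{equation}
\kappa m=\langle\Pi-Y,A\rangle,
\label{Y0}
\end{equation}
and such that
\begin{equation}
\|Y\|^2\le0.145\,\langle Y,\Pi\rangle,\qquad Y\preceq0.219\,\Id .
\label{Y1}
\end{equation}

\paragraph{Definition of $Y$.}
Let $t=s_1s_2$ and
\[
G_0(\zeta)=\frac{\arcsin\sqrt\zeta}{\sqrt\zeta}
=\int_0^1\frac{dy}{\sqrt{1-y^2\zeta}},\qquad
G(\zeta)=\frac{\E[t\,G_0(t^2\zeta)]}{\E t}.
\]
The classical arcsine law for Gaussian signs gives, for $i\ne j$,
\[
K_{ij}=\frac2\pi\,\E\arcsin(t\Sigma_{ij})=\kappa\,\Sigma_{ij}\,G(\Sigma_{ij}^2).
\]
For $i\ne j$ put $W_{ij}=1-1/G(\Sigma_{ij}^2)$ and $Y_{ij}=\Pi_{ij}W_{ij}$.
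Then $\kappa\Sigma_{ij}=-A_{ij}(1-W_{ij})$, and the identity
$\langle\Pi,\Sigma\rangle=0$ becomes eq.~(\ref{Y0}).

\paragraph{The first estimate.}
For $i\ne j$ we have $K_{ij}=\E u_iv_j$. By eq.~(\ref{weak}), the number
$y=|K_{ij}|/\kappa$ is at most $\sqrt{0.88}<0.94$. Since $1\le G\le G_0$ on
$[0,1]$, we have $y\le\arcsin|\Sigma_{ij}|$, and therefore
\[
0\le W_{ij}\le1-\frac{\sin y}{y}\le1-\frac{\sin0.94}{0.94}<0.145 .
\]
This gives the first part of eq.~(\ref{Y1}), entry by entry.

\paragraph{An auxiliary series.}
We claim that $Q=(G-1)/G^2$ has nonnegative Taylor coefficients. The functions
$G_0$ and $G$ are analytic in $D=\mathbb{C}\setminus[1,\infty)$. Their integral
representations show that their imaginary parts are nonnegative in the upper
half plane.

Every $\zeta\in D$ is $\sin^2w$ for some $w$ in the strip
$|\mathrm{Re}\,w|<\pi/2$, and then $G_0=w/\sin w$. This tends to zero at
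infinity in the strip. On the boundary $w=\pm\pi/2+\mathrm{i}y$,
\[
\mathrm{Re}\,\frac{\sin w}{w}=\frac{(\pi/2)\cosh y}{\pi^2/4+y^2}
\ge\frac2\pi>\frac12 .
\]
The conditions $\mathrm{Re}(1/g)>\frac12$ and $|g-1|<1$ are equivalent. The
maximum principle gives $|G_0-1|<1$ in $D$, and averaging gives $|G-1|<1$.
Hence $Q$ is analytic in $D$, and in the upper half plane
\[
\mathrm{Im}\,Q=\mathrm{Im}(1/G)\,\big[1-2\,\mathrm{Re}(1/G)\big]\ge0 .
\]
So $Q$ is a Pick function that is real on $(-\infty,1)$. Its Nevanlinna
representation (\cite{Bhatia}, Section V.4), together with $Q(0)=0$, reads
\[
Q(\zeta)=b\,\zeta+\int_{[1,\infty)}\Big(\frac1{y-\zeta}-\frac1y\Big)d\nu(y),
\qquad b\ge0,\quad\nu\ge0 .
\]
Thus $Q=\sum_{n\ge1}Q_n\zeta^n$ with $Q_n\ge0$. Since $1/G(1)\in[2/\pi,1]$,
\[
\sum_nQ_n=Q(1)\le\kappa_0(1-\kappa_0)<0.232 .
\]

\paragraph{The second estimate.}
Let $T_{ij}=\sum_nQ_n\Sigma_{ij}^{2n-1}$, so that
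$\kappa W_{ij}=K_{ij}T_{ij}$ for $i\ne j$. By the Schur product theorem, the
matrices $T$, $\Pi\circ T$ and $(\Id-\Pi)\circ T$ are positive semidefinite.
Hence $0\preceq\Pi\circ T\preceq0.232\,\Id$.

Recall that $\E u_iv_j=K_{ij}$ for $i\ne j$, while $\E u_iv_i=x_i^*\ge0$. For a
unit vector $w$ we obtain
\begin{align*}
\kappa\,w^tYw&\le\E\big[(w\circ u)^t(\Pi\circ T)(w\circ v)\big]\\
&\le0.232\Big(\sum_iw_i^2x_i^*\Big)^{1/2}\le0.232\times0.94\,\kappa .
\end{align*}
This proves the second part of eq.~(\ref{Y1}).

\section{Proof of Lemma \ref{l1}}
\label{appB}

Let $L(x)=-\frac12\ln(1-x)$. For $0\le x\le5/14$ we have
\begin{equation}
\Psi(x)\ge(1-0.4x)L(x).
\label{PsiL}
\end{equation}
Indeed, twice the difference of the two sides is
\[
\frac{x^2}{15}-\sum_{n\ge3}\Big[\frac1n-\frac{0.4}{n-1}-\frac1{n(2n-1)}\Big]x^n .
\]
Each bracket is at most $1/10$, and $x/(1-x)\le5/9$, so the sum is at most
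$x^2/18$.

Let $\hat K=d(A)$, which satisfies $\hat K\succeq K$, and put
\[
y_i=\big(1-1/(\hat K^{-1})_{ii}\big)_+,\qquad\lambda_i=0.4\,y_i .
\]
Then $y_i\le x_i^*$, so $\lambda_i\le1/7$. By eq.~(\ref{mean}),
$(\hat K^{-1})_{ii}=1+\int\eta\,d\mu_i$. This gives the identity in
eq.~(\ref{eql1}), which is trivial when $\lambda_i=0$.

Order the units so that $\lambda_1\ge\dots\ge\lambda_P$. Denote by $K_{[i]}$
the leading $i\times i$ block of $K$, and define
\[
1-x_i=\frac{\det K_{[i]}}{\det K_{[i-1]}},\qquad
1-\hat x_i=\frac{\det\hat K_{[i]}}{\det\hat K_{[i-1]}} .
\]
Each ratio is the minimum of the corresponding quadratic form over the vectors
$w$ with $w_i=1$ and $w_j=0$ for $j>i$. Hence $0\le x_i\le5/14$ and
$\hat x_i\le\min(x_i,y_i)$. Also, $x_i$ is the squared norm of the projection
of $v_i$ on the preceding outputs. Eqs.~(\ref{chain}) and (\ref{linear}) then
give $\R\ge\sum_i\Psi(x_i)$. We claim that
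\begin{equation}
\Psi(x_i)\ge\tfrac12L(x_i)+(\tfrac12-\lambda_i)L(\hat x_i).
\label{site}
\end{equation}
The function $\Psi-L/2$ is increasing on $[0,\frac12]$, since
$\Psi'\ge\frac12$ and $L'\le1$ there. If $\hat x_i\ge0$, this and
eq.~(\ref{PsiL}) at $\hat x_i$ give the claim. If $\hat x_i<0$, the last term
of eq.~(\ref{site}) is negative, and $\Psi\ge L/2$ suffices.

We now sum eq.~(\ref{site}). By eq.~(\ref{mean}),
\[
\sum_iL(x_i)=-\tfrac12\ln\det K=\sum_i\int c\,d\mu_i,\qquad
\sum_iL(\hat x_i)=\sum_i\int\hat c\,d\mu_i .
\]
For a unit vector $w$, concavity gives $\ln(w^t\hat Kw)\ge w^t(\ln\hat K)w$.
Summing over an orthonormal eigenbasis of $\hat K_{[n]}$, we get for each $n$
\[
\sum_{i\le n}L(\hat x_i)=-\tfrac12\ln\det\hat K_{[n]}
\le-\tfrac12\sum_{i\le n}(\ln\hat K)_{ii}=\sum_{i\le n}\int\hat c\,d\mu_i .
\]
Multiply by $\lambda_n-\lambda_{n+1}\ge0$, with $\lambda_{P+1}=0$, and sum
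over $n$. The result is
$\sum_i\lambda_iL(\hat x_i)\le\sum_i\lambda_i\int\hat c\,d\mu_i$, which
completes the proof.

\section{Proof of Lemma \ref{l2}}
\label{appC}

Using the spectral decomposition, write $A=A_+-B-B'$, with $B=\min(A_-,2)$ and
$B'=(A_--2)_+$. Let $\Lambda=\mathrm{diag}(\lambda_i)$, so that
$\langle Y,\Lambda\rangle=0$. Eq.~(\ref{Y0}) implies
\[
\kappa m\le\langle\Pi,A_+\rangle-\kappa\langle Y,\Pi\rangle
+\langle Y,\kappa\Pi-A_+\rangle+\langle Y,B-\Lambda\rangle+\langle Y,B'\rangle .
\]
Multiply by $\gamma=c'(\kappa)=\kappa/[2(1-\kappa)]\le0.876$. The last three
terms satisfy
\begin{align*}
\gamma\langle Y,\kappa\Pi-A_+\rangle
&\le\gamma^2\|Y\|^2+\tfrac14\|\kappa\Pi-A_+\|^2,\\
\gamma\langle Y,B-\Lambda\rangle
&\le4\gamma^2\|Y\|^2+\tfrac1{16}\|B-\Lambda\|^2,\\
\gamma\langle Y,B'\rangle&\le0.192\,\Tr B',
\end{align*}
where the third line uses eq.~(\ref{Y1}). Since
$5\times0.145<2(1-\kappa_0)$, eq.~(\ref{Y1}) also gives
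$5\gamma^2\|Y\|^2\le\gamma\kappa\langle Y,\Pi\rangle$. All the terms
containing $Y$ can therefore be dropped. Expanding $\|\kappa\Pi-A_+\|^2$ and
using $\Tr\Pi=m$, we find
\[
c(\kappa)m\le\langle\Pi,\tau(A_+)\rangle+\tfrac14\Tr A_+^2
+\tfrac1{16}\|B-\Lambda\|^2+0.192\,\Tr B',
\]
where $\tau(a)=c(\kappa)-\kappa^2/4+(\gamma-\kappa/2)(a-\kappa)$.

The function $\tilde c(a)-a^2/4$ is convex and nonnegative for $a\ge0$, and
$\tau$ is its tangent at $\kappa\le\kappa_0$. Since
$0\preceq\Pi\preceq\Id$, the first two terms add up to at most
$\Tr\tilde c(A_+)$. Finally,
\[
\|B-\Lambda\|^2=\sum_i\big[(B^2)_{ii}-2\lambda_iB_{ii}+\lambda_i^2\big]
=\sum_i\int\big(\min(a_-,2)-\lambda_i\big)^2d\mu_i .
\]
This proves the lemma.

\section{Proof of Lemma \ref{l3}}
\label{appD}

Fix $\lambda\in[0,\frac17]$. Let $F$ be the left hand side of the inequality
minus the right hand side. It is continuous in $a$, and its value at $a=0$ is
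\[
F_0=\frac{\lambda^2}{3.2-8\lambda}-\frac{\lambda^2}{16}
=\lambda^2\,\frac{0.8+0.5\lambda}{3.2-8\lambda}\ge0 .
\]
We show that $F\ge0$ on six intervals. For negative $a$ we write $a=-b$.

\begin{enumerate}
\item {\bf $0\le a\le\kappa_0$.} Here
$F=F_0+\lambda[0.515a-c(a)-\eta(a)/8]$. The ratio $(c+\eta/8)/a$ is increasing
and equals $0.5140\ldots$ at $\kappa_0$. So $F\ge F_0$.

\item {\bf $\kappa_0\le a\le7/8$.} We have $F(\kappa_0)\ge F_0$ and, since
$\eta'(\kappa_0)=6.573\ldots$,
\[
F'(\kappa_0)=-\lambda\big[c'(\kappa_0)+\eta'(\kappa_0)/8-0.515\big]
\ge-1.183\lambda .
\]
Moreover
\[
F''=\frac{1-\lambda}{2(1-a)^2}-\frac{\lambda}{4(1-a)^3}-\frac12 .
\]
This is nondecreasing, because $1-a\ge\frac18\ge3\lambda/[4(1-\lambda)]$. Its
value at $\kappa_0$ is at least $3.28-9\lambda$. Hence
\[
F\ge F_0-\frac{0.7\lambda^2}{3.28-9\lambda}\ge0,
\]
where we used $0.8(3.28-9\lambda)-0.7(3.2-8\lambda)=0.384-1.6\lambda>0$.

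\item {\bf $7/8\le a<1$.} Here $c'\ge3.5$, $\hat c'=-\frac12$, $\eta'=-1$ and
$\tilde c'\le1.06$. Thus $F'\ge1.75-0.25-1.06>0$.

\item {\bf $0\le b\le3\lambda$.} For all $0\le b\le2$,
\begin{equation}
F=F_0+(1-\lambda)c(-b)-\frac{\lambda b^2}{8(1+b)}-\frac{b^2}{16}-0.39\lambda b .
\label{Fb}
\end{equation}
Jensen's inequality gives
\[
c(-b)=\frac{b^2}4\int_0^1\frac{2t\,dt}{1+tb}\ge\frac{b^2}{4(1+2b/3)} .
\]
Using also $1+b\ge1+2b/3$, we obtain for $b\le3\lambda$
\[
F\ge F_0+\frac{3-8\lambda}{16(1+2\lambda)}\,b^2-0.39\lambda b
\ge F_0-0.61\lambda^2\,\frac{1+2\lambda}{3-8\lambda}.
\]
The last expression is nonnegative because
\[
(0.8+0.5\lambda)(3-8\lambda)-0.61(1+2\lambda)(3.2-8\lambda)
=0.448-3.924\lambda+5.76\lambda^2 ,
\]
and this polynomial decreases on $[0,\frac17]$ to the value $0.244/49$.

\item {\bf $3\lambda\le b\le2$.} From eq.~(\ref{Fb}),
\[
\frac{dF}{db}=\frac{(1-\lambda)b}{2(1+b)}
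-\frac\lambda8\Big[1-\frac1{(1+b)^2}\Big]-\frac b8-0.39\lambda .
\]
This is concave in $b$, since $3\lambda/4<1-\lambda$. The bracket is at most
$2b/(1+b)$, so at $b=3\lambda$
\[
\frac{dF}{db}\ge\lambda\Big[\frac{1.5(1-1.5\lambda)}{1+3\lambda}-0.765\Big]
\ge0.06\lambda .
\]
The derivative can therefore change sign only from positive to negative, and
$F$ is smallest at an endpoint. The left endpoint was treated in case 4. At
$b=2$, where $c(-2)=0.45069\ldots$, we have
$F-F_0\ge0.2-1.4\lambda\ge0$.

\item {\bf $b\ge2$.} Here
\[
\frac{dF}{db}\ge\frac{1-\lambda}3-\frac\lambda8-0.192-0.515\lambda
\ge0.141-0.974\lambda>0 .
\]
\end{enumerate}

\section{Redundancy of the simplex code}
\label{appE}

Let $X_1,\dots,X_n$ be independent standard Gaussian variables, and let
$g_n=\sqrt{n/(n-1)}$. Conditioned on $\sum_iX_i=0$, the vector $g_nX$ has
covariance $\Sigma_n$.

Generate the outputs from the fields $g_nX_i$ before conditioning. Then $v$ is
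uniform. Given $v$, the variables $Z_i=v_iX_i$ are independent, with density
$2f(g_ny)\phi(y)$. Their second moment is one, and we write their mean as
$\sqrt{\kappa_n}$, where $\kappa_n\to\kappa$. Let $p_v$ be the density of
$n^{-1/2}\sum_iv_iZ_i$. By Bayes' rule, the output distribution $\wp$ of the
simplex satisfies
\begin{equation}
2^n\wp(v)=p_v(0)/\phi(0).
\label{bayes}
\end{equation}

Let $\psi_n$ be the characteristic function of $Z_i-\sqrt{\kappa_n}$, and put
$\sigma=n^{-1/2}\sum_iv_i$. Fourier inversion gives
\[
p_v(0)=\frac1{2\pi}\int dt\;e^{\mathrm{i}t\sqrt{\kappa_n}\,\sigma}
\prod_{j=1}^n\psi_n(v_jt/\sqrt n).
\]
The third absolute moments of the $Z_i$ are bounded. So at fixed $t$ the
product tends to $e^{-(1-\kappa)t^2/2}$, uniformly in $v$.

There is a $\delta>0$ such that $|\psi_n(t)|\le(1+\delta t^2)^{-1/2}$ for all
$t$ and all large $n$. For small $t$ this follows from Taylor's formula. For
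large $t$ it holds because $f$ is monotone, so that the densities have
uniformly bounded variation. For intermediate $t$ it follows from their $L^1$
convergence to $2f\phi$. The product is thus dominated by
$(1+\delta t^2/n)^{-n/2}\le(1+\delta t^2/2)^{-1}$, which is integrable.
Eq.~(\ref{bayes}) becomes, uniformly in $v$,
\[
2^n\wp(v)=\ell(\sigma)+o(1),\qquad
\ell(\sigma)=\frac1{\sqrt{1-\kappa}}\exp\Big[-\frac{\kappa\sigma^2}{2(1-\kappa)}\Big].
\]

The redundancy is the average of $2^n\wp\,\ln(2^n\wp)$ over uniform $v$. The
function $\ell$ is bounded, and $x\ln x$ is uniformly continuous on bounded
subsets of $[0,\infty)$. The central limit theorem for $\sigma$ then gives
$\R(\Sigma_n)\to\E[\ell(z)\ln\ell(z)]$. Now $\ell\phi$ is the centred Gaussian
density of variance $1-\kappa$, whose relative entropy with respect to $\phi$
is $c(\kappa)$. This proves eq.~(\ref{simplex}).

\section{Proof of Theorem \ref{th3}}
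\label{appF}

\paragraph{The lower bound.}
From its definition, $e'(q)<0$ on $(0,1)$ and $e(q)=\ln2-q/\pi+o(q)$. Since
$c(q)=O(q^2)$, we have $i_{RS}(\alpha)<\alpha\ln2$. This settles the case
$\alpha\le1$.

For $\alpha>1$, take $N$ rows of $J$ along the coordinate axes and the other
rows Gaussian. The first $N$ outputs are the signs of the inputs and carry
$N\ln2$ nats. Given these signs, which can be absorbed in the Gaussian
columns, the remaining channel has the independent inputs $|\xi_j|$. By the
chain rule,
\[
\ln2+I_{|z|}(t)=\tfrac12\ln(1+t)+e\Big(\frac t{1+t}\Big),
\]
since both sides are the information about $z$ given by its sign together
with a noisy copy. Eq.~(\ref{BK}) therefore gives
$i_{\max}\ge\inf_q\Omega(q)$, where
\[
\Omega(q)=\sup_{t\ge0}\Big[\tfrac12\ln(1+t)+e\Big(\frac t{1+t}\Big)
+(\alpha-1)e(q)-\frac t2(1-q)\Big].
\]
For $0<q<1$ and $t=q/(1-q)$, the bracket equals $\alpha e(q)+c(q)$. Its
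derivative in $t$ at that point is $e'(q)/(1+t)^2<0$. Hence
$\Omega(q)>i_{RS}$. Also $\Omega(0)\ge\alpha\ln2>i_{RS}$ and
$\Omega(1)=\infty$. Being lower semicontinuous, $\Omega$ attains its infimum
on $[0,1]$, and so $i_{\max}>i_{RS}$.

\paragraph{The upper bound.}
We use the standard Gaussian test channel of rate distortion theory. Let
$y=\sqrt q\,\xi+\sqrt{1-q}\,\xi'$, where $\xi'$ is an independent copy of
$\xi$. For any $J$,
\[
H(v)=I(v;y)+H(v|y)\le I(\xi;y)+\sum_iH(v_i|y)=-\frac N2\ln(1-q)+P\,e(q).
\]
Thus, for every $q<1$,
\begin{equation}
i_{\max}(\alpha)\le\alpha e(q)-\tfrac12\ln(1-q)=\alpha e(q)+c(q)+\frac q2 .
\label{rd}
\end{equation}
Choosing the minimizer in the definition of $i_{RS}$ completes the proof of
eq.~(\ref{sandwich}).

\paragraph{Comparison with the capacity.}
The linear bound $\alpha\ln2-c(\kappa_0)(\alpha-1)$ of Theorem~\ref{th1}
equals $i_C$ at $\alpha=1$. At $\alpha=4$ it is $2.209\ldots$, while
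$i_C(4)=2.249\ldots$ Since $i_C$ is concave, eq.~(\ref{cover}) holds for
$1<\alpha\le4$.

For $\alpha\ge4$ we use Tops{\o}e's inequality \cite{Topsoe},
\[
S(p)\le\ln2\,[4p(1-p)]^{1/\ln4}.
\]
We also have $4\Phi(u)\Phi(-u)\le e^{-u^2/2}$, as one sees by comparing the
Gaussian measure of a square with that of its inscribed disc. It follows that
\[
e(q)\le\ln2\,\Big[1+\frac q{(1-q)\ln4}\Big]^{-1/2}\le0.82\sqrt{1-q}.
\]
Taking $\sqrt{1-q}=1/(0.82\alpha)$ in eq.~(\ref{rd}) gives
$i_{\max}\le\ln\alpha+1+\ln0.82<\ln\alpha+0.81$. On the other hand,
\[
i_C=\ln\alpha+(\alpha-1)\ln\frac\alpha{\alpha-1}
\ge\ln\alpha+3\ln\frac43>\ln\alpha+0.86 .
\]
This proves the remaining assertions.

\begin{thebibliography}{99}

\bibitem{NP} J.-P. Nadal and N. Parga, Information processing by a perceptron
in an unsupervised learning task, {\it Network} {\bf 4} (1993) 295.

\bibitem{KNP} E. Korutcheva, N. Parga and J.-P. Nadal, {\it Network} {\bf 8}
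(1997) 405.

\bibitem{TKP} A. Turiel, E. Korutcheva and N. Parga, The mutual information of
a stochastic binary channel: validity of the Replica Symmetry Ansatz,
{\it J. Phys. A} (1999), arXiv:cond-mat/9901146.

\bibitem{Dom} D. R. C. Dominguez, M. Maravall, A. Turiel, J. C. Ciria and
N. Parga, Numerical simulation of a binary communication channel,
{\it Europhys. Lett.} {\bf 45} (1999) 739.

\bibitem{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane and
L. Zdeborov\'a, Optimal errors and phase transitions in high-dimensional
generalized linear models, {\it Proc. Natl. Acad. Sci. USA} {\bf 116} (2019)
5451, arXiv:1708.03395.

\bibitem{MLKZ} A. Maillard, B. Loureiro, F. Krzakala and L. Zdeborov\'a, Phase
retrieval in high dimensions: statistical and computational phase
transitions, {\it NeurIPS} (2020).

\bibitem{OAI} OpenAI, The spherical perceptron with bi-orthogonally invariant
disorder, preprint (September 2026), github.com/openai/math.

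\bibitem{Linsker} R. Linsker, Self-organization in a perceptual network,
{\it Computer} {\bf 21} (1988) 105.

\bibitem{Barlow} H. B. Barlow, Possible principles underlying the
transformation of sensory messages, in {\it Sensory Communication} (MIT Press,
1961).

\bibitem{Cover} T. M. Cover, Geometrical and statistical properties of systems
of linear inequalities with applications in pattern recognition, {\it IEEE
Trans. Electron. Comput.} {\bf 14} (1965) 326.

\bibitem{MH} J. Mo and R. W. Heath, Capacity analysis of one-bit quantized MIMO
systems with transmitter channel state information, arXiv:1410.7353.

\bibitem{WJ} M. J. Wainwright and M. I. Jordan, Log-determinant relaxation for
approximate inference in discrete Markov random fields, {\it IEEE Trans.
Signal Process.} {\bf 54} (2006) 2099.

\bibitem{Bach} F. Bach, Information theory with kernel methods,
arXiv:2202.08545.

\bibitem{AM} D. F. Andrews and C. L. Mallows, Scale mixtures of normal
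distributions, {\it J. R. Stat. Soc. B} {\bf 36} (1974) 99.

\bibitem{Bhatia} R. Bhatia, {\it Matrix Analysis} (Springer, 1997).

\bibitem{Topsoe} F. Tops{\o}e, Bounds for entropy and divergence for
distributions over a two-element set, {\it J. Inequal. Pure Appl. Math.}
{\bf 2} (2001), article 25.

\end{thebibliography}
\end{document}
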